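\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{stat}{Statement}
\begin{document}

\begin{center}
{\large\bf Stationary discord clusters of Jordan-Wigner fermions\\ with optimal tolerance to noise in the initial state}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider clusters of Jordan-Wigner fermions with equal stationary pairwise discord in the open $XY$ chain of $N$ spins. The known clusters are created at a single node, and their stability has been studied numerically for $N=17$. We treat an arbitrary polarization of all nodes exactly and find the critical noise amplitude at large $N$. For a single polarized node it falls as $(N\ln N)^{-1/2}$. We construct initial states in which the same fermions form a cluster, uncorrelated with the remaining ones, with discord of order $1/N$ instead of $1/N^2$ and with critical amplitude of order $(\ln N)^{-1/2}$. The states based on the Legendre symbol asymptotically attain the largest possible amplitude, including the constant. We also find the largest size of a cluster and the largest value of its discord. After one coupling constant is changed, all $N$ fermions form a robust cluster.
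\end{abstract}

\section{Introduction}

Quantum discord \cite{OZ,HV} measures the quantum part of the correlations in a bipartite state and can be positive without entanglement. In an interacting system it usually changes with time. It is therefore useful to have many particles whose pairwise discords are equal, constant in time and insensitive to errors of preparation.

Spin chains provide such systems, and NMR methods allow one to polarize a selected node of a chain \cite{ZME}. Fel'dman and Zenchuk showed that, in the $XY$ chain with one polarized or excited node, the discord between the Jordan-Wigner fermions is stationary \cite{FZ1,FZ2}. They found two clusters with equal pairwise discords, containing one half and two thirds of the fermions. In ref.~\cite{FZ3} they proved that stationarity persists for initial states diagonal in the spin $z$-projections, and studied the deformation of the clusters numerically for $N=17$. There the critical parasitic polarization of two neighboring nodes was computed, and the noise was treated by second order perturbation theory. To our knowledge, this is the most complete study of the stability of these clusters. It leaves open whether they remain stable in long chains and whether other initial states do better.

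In this paper we answer both questions. Consider a cluster of $M$ fermions, with $M$ proportional to $N$, and let the polarizations of the nodes be bounded by $P<1$. We show that at large $N$ no such cluster survives noise of amplitude above
\begin{equation}\label{main}
P\sqrt{\frac{3N}{M\ln N}},
\end{equation}
and we construct states which attain this value. The critical amplitude of the states of ref.~\cite{FZ3} is $\sqrt M$ times smaller, and their discord is $M$ times smaller. The new states also tolerate of order $\sqrt N$ arbitrarily wrong nodes, which is the optimal order.

The gain has a price. The new clusters are exactly uncorrelated with the remaining fermions, but those fermions are correlated with each other. We prove that this cannot be avoided in the homogeneous chain. The price disappears if one coupling constant is changed, since the cluster then contains all fermions.

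The construction uses sequences with a flat Fourier spectrum. These are classical in the theory of Hadamard matrices \cite{Paley} and in signal design \cite{GG}, where they increase a signal at a fixed peak amplitude. The formula for the discord follows from a criterion of Chen et al.~\cite{Chen}. The noise estimate is a variant of the Salem-Zygmund law for random trigonometric sums \cite{SZ,DM}.

The paper has the following structure. Sec.~\ref{S2} introduces the fermions. In Sec.~\ref{S3} we find the discord for an arbitrary polarization, bound and classify the clusters, construct the new states and consider the parasitic polarization. Sec.~\ref{S4} is devoted to the noise, and Sec.~\ref{S5} summarizes the results. The properties of the two-fermion discord are proved in the Appendix, Sec.~\ref{S6}.

\section{Jordan-Wigner fermions of the $XY$ chain}\label{S2}

The open chain of $N\ge3$ spins $1/2$ has the Hamiltonian
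\begin{equation}\label{H}
H=\omega_0\sum_{j=1}^N I_{jz}+D\sum_{j=1}^{N-1}\left(I_{jx}I_{(j+1)x}+I_{jy}I_{(j+1)y}\right).
\end{equation}
Throughout the paper $L=N+1$ and $\theta_r=\pi r/L$. The operators $c_j=(-2)^{j-1}I_{1z}\cdots I_{(j-1)z}I_j^-$ are fermionic \cite{JW}, and $I_{jz}=c_j^+c_j-1/2$. In terms of
\begin{equation}
\beta_n=\sum_{j=1}^N g_n(j)c_j,\qquad g_n(j)=\sqrt{2/L}\,\sin(\theta_nj),\qquad n=1,\dots,N,
\end{equation}
we have $H=\sum_nE_n\beta_n^+\beta_n-N\omega_0/2$ with $E_n=\omega_0+D\cos\theta_n$. The matrix $g_n(j)$ is orthogonal. Writing $g_n^2(j)=(1-\cos2\theta_nj)/L$ and summing over $j$, we also get
\begin{equation}\label{four}
\sum_{j=1}^N g_n^2(j)g_m^2(j)=\frac1L\left(1+\frac12\delta_{n+m,L}\right),\qquad n\ne m.
\end{equation}

\section{Initial state with arbitrary polarization of the nodes}\label{S3}

We take the initial density matrix
\begin{equation}\label{rho0}
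\rho_0=2^{-N}\prod_{j=1}^N(1+2p_jI_{jz}),\qquad |p_j|\le P\le1 .
\end{equation}
Here $p_j=\tanh(b_j/2)$, where $b_j$ is the inverse temperature of the $j$th node. This family contains the single polarized node and both perturbations considered in ref.~\cite{FZ3}.

\subsection{Reduced density matrix}

State (\ref{rho0}) is Gaussian, so it is determined by the matrix $\Gamma_{nm}=2\,{\rm Tr}(\rho_0\beta_n^+\beta_m)-\delta_{nm}$ \cite{Peschel}. We have
\begin{equation}\label{Gam}
\Gamma_{nm}=\sum_jp_jg_n(j)g_m(j)=f(n-m)-f(n+m),\qquad f(r)=\frac1L\sum_{j=1}^Np_j\cos(\theta_rj).
\end{equation}
The function $f$ is even and $2L$-periodic. The eigenvalues of $\Gamma$ are the $p_j$. Together with the Parseval identity, this gives
\begin{equation}\label{pars}
\sum_m\Gamma_{nm}^2\le P^2,\qquad \sum_m\big(\Gamma_{mm}-f(0)\big)^2\le\sum_{r\bmod 2L}f(r)^2=\frac1L\sum_jp_j^2\le1 .
\end{equation}
For a pair $n\ne m$ put $a=\Gamma_{nn}$, $a'=\Gamma_{mm}$, $w=|\Gamma_{nm}|$ and $G=\left(\begin{smallmatrix}a&w\\w&a'\end{smallmatrix}\right)$. By the Wick theorem, the reduced density matrix in the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ has the nonzero elements
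\begin{equation}\label{red}
\begin{gathered}
4\rho_{11}=(1-a)(1-a')-w^2,\qquad 4\rho_{22}=(1-a)(1+a')+w^2,\\
4\rho_{33}=(1+a)(1-a')+w^2,\qquad 4\rho_{44}=(1+a)(1+a')-w^2,\\
|\rho_{23}|=|\rho_{32}|=w/2 .
\end{gathered}
\end{equation}

\subsubsection{Stationarity and value of the pairwise discord}

As in refs.~\cite{FZ1,FZ2,FZ3}, each fermion is treated as a qubit with unrestricted measurements (see \cite{FMR} for the restricted version). The discord $Q_{nm}$ is the smaller of the two values obtained by measuring one or the other fermion.

The evolution multiplies $\beta_n$ by $e^{-iE_nt}$. It therefore acts on every two-fermion state by a product of one-fermion unitary operators, and $Q_{nm}$ is stationary for any initial state whatever. Only its value remains to be studied.

Let $h$ be the binary entropy in bits, $\gamma=1/(2\ln2)$, and
\begin{equation}\label{phi}
\varphi(y)=1-h\Big(\frac{1-y}2\Big)=\gamma\sum_{k\ge1}\frac{y^{2k}}{k(2k-1)},\qquad |y|\le1 .
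\end{equation}

\begin{stat}\label{disc}
The discord with the measurement on the $m$th fermion is
\begin{equation}\label{Q}
{\rm Tr}\,\varphi(G)-\varphi(a')-\varphi\big(\sqrt{a^2+w^2}\big).
\end{equation}
For the $n$th fermion one interchanges $a$ and $a'$. Moreover:
\begin{enumerate}
\item[(a)] $Q_{nm}=K(a,a',w)\,w^2$, where $K\ge\gamma$, $K$ is continuous for $\|G\|<1$, and $K(0,0,0)=\gamma$;
\item[(b)] if $a=a'$, then $Q_{nm}$ strictly increases with $w$;
\item[(c)] if $|a'|\le|a|<1$, then $Q_{nm}\le2w^2/(1-a^2)$.
\end{enumerate}
\end{stat}

The proof is given in the Appendix. For a single polarized or excited node, formula (\ref{Q}) was obtained in refs.~\cite{FZ1,FZ2}.

We shall often use the following consequence of (a). Let $N\to\infty$, and let $|a|$ stay bounded away from 1. Then, uniformly over the pairs whose matrix $G$ differs from $a\cdot\mathbf 1$ by $o(1)$,
\begin{equation}\label{comp}
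Q_{nm}=(1+o(1))\,K(a,a,0)\,\Gamma_{nm}^2 .
\end{equation}
Thus the discords of such pairs can be compared by comparing $|\Gamma_{nm}|$.

\subsection{Size and discord of a cluster}

We call a set $Cl$ of $M\ge2$ fermions a {\it cluster} if its members have equal occupation numbers, have equal pairwise discords $Q_0>0$, and have zero discord with every other fermion. By Statement~\ref{disc}, this means that for $n\in Cl$
\begin{equation}\label{cl}
\Gamma_{nn}=a,\qquad |\Gamma_{nm}|=w>0\quad(m\in Cl,\ m\ne n),\qquad \Gamma_{nm}=0\quad(m\notin Cl).
\end{equation}
In particular, the state factorizes between the cluster and the remaining fermions. A cluster is {\it strict} if the discord also vanishes between any two fermions outside it. The clusters of ref.~\cite{FZ3} are strict, and consist of the fermions
\begin{equation}
Cl_d=\{n:\ d\nmid n\},\qquad d=2,3,\qquad d\mid L,\qquad M=L(1-1/d).
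\end{equation}

\begin{stat}\label{bounds}
Every cluster satisfies $M\le2L/3$ and $w\le P/\sqrt{M-1}$. In every state (\ref{rho0}), any set of $M$ fermions contains a pair with $Q_{nm}\le2/(M-1)$.
\end{stat}

\begin{proof}
Use (\ref{Gam}) to define $\Gamma_{nm}$ for all $n,m$ modulo $2L$. It is odd in each index. The set $S=Cl\cup(-Cl)$ has $2M$ residues and contains neither $0$ nor $L$. Fix $k\in S$. If $M>2L/3$, the complements of $S$, $S+k$ and $S-k$ together have at most $6(L-M)<2L$ elements, so the three sets share an element $l$. Then $n=l+k$ and $m=l-k$ belong to $S$, and $n\not\equiv\pm m$ because $2k,2l\not\equiv0$. Hence $|\Gamma_{nm}|=w$. But
\[
\Gamma_{nm}=f(2k)-f(2l)=\Gamma_{ll}-\Gamma_{kk}=0,
\]
which is a contradiction.

The bound on $w$ follows from (\ref{pars}). For the last claim choose the fermion $n$ of the set with the largest $|\Gamma_{nn}|$. By (\ref{pars}), $\sum_{m\ne n}\Gamma_{nm}^2\le1-\Gamma_{nn}^2$. If the right side is zero, all $Q_{nm}$ vanish. Otherwise Statement~\ref{disc}(c) gives $\sum_mQ_{nm}\le2$, where $m$ runs over the other members of the set.
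\end{proof}

The bound on $w$ is an instance of the monogamy of fermionic two-point correlations, see \cite{Negari}. Next we show that the known strict clusters are essentially the only ones.

\begin{stat}\label{strict}
State (\ref{rho0}) has a strict cluster if and only if all nodes have the same polarization $\bar p$ except one node $j_0\in\{L/2,L/3,2L/3\}$, whose polarization is $\bar p+v$ with $v\ne0$. The cluster is $Cl_2$ for $j_0=L/2$ and $Cl_3$ otherwise, and $w=|v|/M$.
\end{stat}

\begin{proof}
Let $T$ be the complement of a strict cluster. It is nonempty by Statement~\ref{bounds}. For $m\in T$ the $m$th row of $\Gamma$ has no off-diagonal elements, so $g_m$ is an eigenvector of ${\rm diag}(p_j)$. Since $g_m(1)\ne0$, we get $p_j=p_1=:\bar p$ whenever $L\nmid mj$. Let $d$ be the greatest common divisor of $L$ and all elements of $T$. Then $p_j$ can differ from $\bar p$ only at the nodes $kL/d$, so that
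\begin{equation}\label{rank}
\Gamma_{nm}=\bar p\,\delta_{nm}+\frac2L\sum_{k=1}^{d-1}v_k\sin\frac{\pi nk}d\sin\frac{\pi mk}d .
\end{equation}
Here $d\ge2$, because $\Gamma$ is not diagonal. By (\ref{rank}), every multiple of $d$ lies in $T$, so $T$ consists exactly of these multiples. Hence $M=L(1-1/d)$, and Statement~\ref{bounds} gives $d\le3$.

For $d=2$ there is only one exceptional node. For $d=3$ we have $|\Gamma_{nm}|=|v_1+(-1)^{n+m}v_2|/M$ inside the cluster. Comparing the pairs $(1,2)$ and $(1,5)$, we obtain $v_1v_2=0$. The converse follows directly from (\ref{rank}).
\end{proof}

The constant 2 in Statement~\ref{bounds} cannot be lowered. Indeed, the single excited node of ref.~\cite{FZ2} has $\bar p=-1$ and $v=2$, and (\ref{Q}) gives
\[
Q_0=h(1/M)+h\big(1/M+O(M^{-2})\big)-h(2/M)=(2+o(1))/M .
\]
That state requires the complete polarization of the chain. For fixed $P<1$, Statements~\ref{disc} and \ref{strict} show that every strict cluster has $w\le2P/M$ and $Q_0=O(M^{-2})$. To do better, we must allow correlations among the fermions outside the cluster.

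\subsection{Clusters generated by sequences with a flat spectrum}\label{S33}

Let $d\in\{2,3\}$ divide $L$, and let $M=L(1-1/d)$. Call a real sequence $u_j$ {\it flat} if it is even and $M$-periodic and its Fourier coefficients
\[
\hat u(k)=\frac1M\sum_{j\bmod M}u_je^{-2\pi ikj/M}
\]
have the same modulus $w>0$ for all $k\not\equiv0\pmod M$.

\begin{stat}\label{flat}
If $u$ is flat and $p_j=u_j$ for $j=1,\dots,N$, then $Cl_d$ is a cluster with this $w$ and with $a=\hat u(0)$. Outside the cluster, $|\Gamma_{mm}-a|=w$.
\end{stat}

\begin{proof}
Put $\ell=2L/M$, so that $\ell=4$ for $d=2$ and $\ell=3$ for $d=3$. Since $u$ is even and $2L$-periodic,
\begin{equation}\label{F}
F(r):=\frac1{2L}\sum_{j\bmod2L}u_j\cos(\theta_rj)=f(r)+\frac{u_0+(-1)^ru_L}{2L}.
\end{equation}
The numbers $n\pm m$ have the same parity, so $\Gamma_{nm}=F(n-m)-F(n+m)$. By $M$-periodicity, $F(r)=\hat u(r/\ell)$ if $\ell\mid r$, and $F(r)=0$ otherwise.

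For $n,m\in Cl_d$, exactly one of $n\pm m$ is divisible by $\ell$. If $n\ne m$, it is not divisible by $2L$, so $|\Gamma_{nm}|=w$. If $n=m$, we get $\Gamma_{nn}=\hat u(0)$. For $n\in Cl_d$ and $m\notin Cl_d$, neither of $n\pm m$ is divisible by $\ell$, so $\Gamma_{nm}=0$. Finally, $\Gamma_{mm}=\hat u(0)-\hat u(2m/\ell)$ for $m\notin Cl_d$.
\end{proof}

The states of Statement~\ref{strict} correspond to the flat sequences which differ from a constant only at $j\equiv0$ or only at $j\equiv M/2$. The following flat sequences also obey $|u_j|\le P$, but have a much larger $w$.

\begin{enumerate}
\item {\it Rudin-Shapiro states, any $M$.} The Rudin-Shapiro signs $s_1,s_2,\ldots=\pm1$ satisfy $|\sum_{k=1}^ns_kz^k|\le\sqrt{6n}$ for all $n$ and $|z|=1$ \cite{Bal}. Put $\hat u(0)=0$ and $\hat u(\pm k)=ws_k$ for $1\le k\le M/2$. Then $u_j/w$ is the real part of the sum of two such polynomials, each with at most $M/2$ terms, at $z=e^{2\pi ij/M}$. Hence $|u_j|\le w\sqrt{12M}$, and we can take $w=P/\sqrt{12M}$.

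\item {\it Legendre states, $d=2$.} Let $q\equiv1\pmod4$ be prime, $N=2q-1$ and $M=q$. The Legendre symbol $\chi$ modulo $q$ is even, and by the Gauss sum formula $\sum_j\chi(j)e^{2\pi ikj/q}=\sqrt q\,\chi(k)$. Thus $u_j=P\chi(j)$ gives $a=0$, $w=P/\sqrt M$ and $Q_0=\varphi(P/\sqrt M)$.

\item {\it Legendre states, $d=3$.} For the same $q$ let $N=6q-1$ and $M=4q$. Put $y_j=-1$ if $4\mid j$ and $y_j=1$ otherwise, and
\[
u_j=P\,y_j\,\frac{\chi(j)+q^{-1/2}}{1+q^{-1/2}} .
\]
All Fourier sums of $y$ modulo 4 have modulus 2. All Fourier sums of $\chi+q^{-1/2}$ modulo $q$ have modulus $\sqrt q$. By the Chinese remainder theorem, $u$ is flat with $a=w=P/(\sqrt M+2)$.
\end{enumerate}

We call these three families the {\it spread states}. All of them satisfy
\begin{equation}\label{spread}
|a|\le w,\qquad w\ge\frac P{\sqrt{12M}}\ge\frac P{\sqrt{8L}},\qquad Q_0\ge\frac{\gamma P^2}{12M}.
\end{equation}
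Both Legendre families asymptotically attain the bound on $w$ in Statement~\ref{bounds}.

The gain is visible already in the 17-node chain of ref.~\cite{FZ3}. Take $u_j=Py_jz_j$, where $z_j=-1/2$ if $3\mid j$ and $z_j=1$ otherwise. All Fourier sums of $z$ modulo 3 have modulus $3/2$. So the twelve fermions of $Cl_3$ have $a=w=P/4$, against $a=w=P/12$ when only the sixth node is polarized. For $P=1$, formula (\ref{Q}) gives $Q_0\approx0.051$ against $0.0051$.

\subsection{Deformation of the clusters by parasitic polarization}

After a perturbation, let $Cl_{min}$ be the smallest discord inside the cluster. Let $B_{max}$ be the largest discord between a member of the cluster and an outside fermion. We say that the cluster {\it survives} if $Cl_{min}>B_{max}$, and that it is {\it destroyed} otherwise.

For strict clusters, ref.~\cite{FZ3} uses the condition $Cl_{min}>Z_{max}$, where $Z_{max}\ge B_{max}$ also includes the pairs of two outside fermions. We shall see that both conditions give the same critical noise for these clusters. Below, $P>0$ is fixed, primes mark perturbed quantities, and we always assume $|p'_j|\le1$.

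First we consider defects, that is, nodes whose polarization is replaced by an arbitrary value. A single defect at $j_0$ can erase a strict cluster.

\begin{stat}
For large $N$, the cluster of a spread state survives any $k\le P\sqrt L/24$ defects. Conversely, any cluster can be destroyed by $k$ suitable defects if $4L\sqrt{\ln2/(M-1)}<k\le3L/16$.
\end{stat}

\begin{proof}
By (\ref{Gam}), $k$ defects change each element of $\Gamma$ by at most $4k/L$. In the first case this is less than $0.48w$ by (\ref{spread}), and the claim follows from (\ref{comp}).

For the converse take $n\in Cl$, $m\notin Cl$ and $t_j=g_n(j)g_m(j)$. We have $|t_j|\le2/L$, and $\sum t_j^2\ge1/L$ by (\ref{four}). So at least $3L/16$ nodes have $|t_j|\ge1/(2L)$. On $k$ of them put either $p_j'={\rm sign}\,t_j$ throughout or $p_j'=-{\rm sign}\,t_j$ throughout. The two values of $\Gamma'_{nm}$ differ by at least $k/L$. For one of the choices, therefore, $B_{max}\ge\gamma k^2/(4L^2)>2/(M-1)\ge Cl_{min}$, where the last step is Statement~\ref{bounds}.
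\end{proof}

Now let each node pass a fraction $\kappa\ge0$ of its polarization to its neighbors, so that $p'_j=p_j+\kappa(p_{j-1}+p_{j+1})$ with $p_0=p_L=0$. Since $g_n(0)=g_n(L)=0$, a shift of the summation index in (\ref{Gam}) gives
\begin{equation}\label{leak}
\Gamma'_{nm}=(1+2\kappa\cos\theta_{n-m})f(n-m)-(1+2\kappa\cos\theta_{n+m})f(n+m).
\end{equation}
For a spread state, $f=F+O(1/L)$ by (\ref{F}). Then $|\Gamma'_{nm}|\ge(1-2\kappa)w-O(1/L)$ inside the cluster, and $\Gamma'_{nm}=O(1/L)$ across its boundary. By (\ref{comp}) and (\ref{spread}), the cluster survives at large $N$ for every fixed $\kappa<1/2$.

For the single polarized node ($\bar p=0$, $v=P$), this perturbation is the three-node state of ref.~\cite{FZ3}, with $\kappa=\tanh(b/2)/\tanh(b_{j_0}/2)$. With $\alpha_n=\theta_nj_0$, eq.~(\ref{leak}) becomes
\[
\frac{L\,\Gamma'_{nm}}{2P}=\sin\alpha_n\sin\alpha_m(1+2\kappa\cos\theta_n\cos\theta_m)+2\kappa\cos\alpha_n\cos\alpha_m\sin\theta_n\sin\theta_m .
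\]
Inside the cluster $\sin^2\alpha_n=s$, where $s=1$ for $d=2$ and $s=3/4$ for $d=3$. Since $|\cos\theta_n\cos\theta_m|+\sin\theta_n\sin\theta_m\le1$, the modulus of the right side is at least $s(1-2\kappa)$ there. For the pair $(1,N)$ it tends to $s|1-2\kappa|$. For the pairs with an outside fermion it is at most $2\kappa$, and this value is approached by two outside fermions near $L/2$.

By (\ref{comp}), the threshold for $Cl_{min}>Z_{max}$ therefore tends to $\kappa=s/(2+2s)$. This equals $1/4$ for $Cl_2$ and $3/14$ for $Cl_3$. In the low temperature limit we obtain
\begin{equation}
b_{cl}\to\ln\frac53\approx0.511\quad(Cl_2),\qquad b_{cl}\to\ln\frac{17}{11}\approx0.435\quad(Cl_3).
\end{equation}
These are the large-$N$ limits of the thresholds found in ref.~\cite{FZ3} to be $0.533$ and $0.480$ at $N=17$. Thus both kinds of states tolerate a fixed leakage to the neighbors. They behave very differently under noise.

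\section{Effect of noise on the clusters}\label{S4}

Let $p'_j=p_j+\xi_j$, where the $\xi_j$ are independent and uniform on $[-\epsilon/4,\epsilon/4]$ and $P+\epsilon/4\le1$. This normalization of the amplitude $\epsilon$ is that of ref.~\cite{FZ3}. Since (\ref{Gam}) is linear in the polarizations, we have exactly $\Gamma'=\Gamma+\Delta$, where $\Delta$ is given by (\ref{Gam}) with $\xi_j$ in place of $p_j$. No expansion in $\epsilon$ is needed.

\subsection{Largest deformation}

\begin{stat}\label{ext}
Put $x=\frac\epsilon2\sqrt{\ln L/(3L)}$. With probability tending to one as $N\to\infty$,
\[
\max_{n,m}|\Delta_{nm}|\le(1+o(1))\,x .
\]
Fix $\delta>0$. For any nonrandom set of at least $\delta L^2$ pairs $n>m$, with nonrandom signs $e_{nm}=\pm1$, the maximum of $e_{nm}\Delta_{nm}$ over the set is $(1+o(1))\,x$ with probability tending to one.
\end{stat}

\begin{proof}
Put $X_r=\sqrt{6/L}\sum_j(4\xi_j/\epsilon)\cos(\theta_rj)$. Then
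\[
\Delta_{nm}=x\,\frac{X_{n-m}-X_{n+m}}{2\sqrt{2\ln L}},\qquad X_r=X_{-r}=X_{2L-r}.
\]
For $1\le r,s\le N$ we have $\sum_j\cos(\theta_rj)\cos(\theta_sj)=\frac L2\delta_{rs}+O(1)$. Also
\[
\ln\langle e^{4y\xi_j/\epsilon}\rangle=\ln\frac{\sinh y}y=\frac{y^2}6+O(y^4),
\]
where the brackets denote the average over the noise. Hence, for at most four distinct indices $r_i\in[1,N]$ and $|\lambda_i|\le3\sqrt{\ln L}$, uniformly,
\begin{equation}\label{mgf}
\Big\langle\exp\sum_i\lambda_iX_{r_i}\Big\rangle=\exp\Big(\frac12\sum_i\lambda_i^2+O\Big(\frac{\ln^2L}L\Big)\Big).
\end{equation}

Fix $0<\eta<1/4$. By (\ref{mgf}) and the Markov inequality, $|X_r|>(1+\eta)\sqrt{2\ln L}$ has probability $O(L^{-(1+\eta)^2})$. The variables $X_0$ and $X_L$ have bounded variance. Summing the probabilities over $r$ and letting $\eta\to0$ proves the upper bound.

For the lower bound, assign to $n>m$ the indices $r=n-m$ and $s=\min(n+m,2L-n-m)$. Then $r<s\le L$, and the map is at most two-to-one. Discard the $O(L)$ pairs with $s=L$, and interchange $r$ and $s$ when $e_{nm}=-1$. This gives a set ${\cal E}$ of at least $\delta L^2/3$ ordered pairs of distinct indices in $[1,N]$, on which we need $X_r-X_s$ to be large. Put $\lambda^2=2(1-2\eta)\ln L$ and
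\[
U_r^\pm=e^{\pm\lambda X_r-\lambda^2/2}\,\mathbf 1\{|\pm X_r-\lambda|\le\eta\lambda\},\qquad W=\frac1{|{\cal E}|}\sum_{(r,s)\in{\cal E}}U_r^+U_s^- .
\]
Note that $U_r^\pm\le\Lambda:=e^{\lambda^2(1+2\eta)/2}=L^{1-4\eta^2}$.

Without the indicators, each term of $W$ has mean $1+o(1)$ by (\ref{mgf}). The region $X_r>(1+\eta)\lambda$ contributes $O(e^{-\eta^2\lambda^2/2})$ to this mean. To see this, bound its indicator by $e^{\eta\lambda(X_r-(1+\eta)\lambda)}$ and use (\ref{mgf}) again. The other three excluded regions give the same bound. Thus $\langle W\rangle=1+o(1)$.

In $W^2$, each term with four distinct indices has mean at most $1+o(1)$. There are $O(L^3)$ terms with three distinct indices, each with mean $O(\Lambda)$, and $O(L^2)$ terms with two, each with mean $O(\Lambda^2)$. Since $\Lambda=o(L)$, we get $\langle W^2\rangle\le1+o(1)$. By the Chebyshev inequality, $W>0$ with probability tending to one. In that event $X_r-X_s\ge2(1-\eta)\lambda$ for some pair in ${\cal E}$. It remains to let $\eta\to0$.
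\end{proof}

\subsection{Critical noise amplitude}

\begin{stat}[main result]\label{noise}
Fix $P<1$, $\delta>0$ and $0<\eta<1$. Let state (\ref{rho0}) have a cluster of $M\ge\delta L$ fermions with the parameter $w$ of (\ref{cl}), and put
\begin{equation}\label{ecl}
\epsilon_{cl}=w\sqrt{\frac{3L}{\ln L}}\ \le\ P\sqrt{\frac{3L}{(M-1)\ln L}} .
\end{equation}
The following holds with probability tending to one as $N\to\infty$.
\begin{enumerate}
\item[(a)] If $\epsilon\ge(1+\eta)\epsilon_{cl}$, the cluster is destroyed.
\item[(b)] If the state is generated by a flat sequence and $\epsilon\le(1-\eta)\epsilon_{cl}$, the cluster survives. If the cluster is strict, then also $Cl_{min}>Z_{max}$.
\end{enumerate}
\end{stat}

\begin{proof}
The inequality in (\ref{ecl}) is contained in Statement~\ref{bounds}. Both $w$ and $x$ tend to zero, $|a|\le P$, and $x=(\epsilon/\epsilon_{cl})\,w/2$.

(a) By (\ref{pars}), all but at most $\sqrt L$ fermions satisfy $|\Gamma_{mm}-f(0)|\le L^{-1/4}$. Call them regular. Since $M>\sqrt L$, we have $|a-f(0)|\le L^{-1/4}$. So (\ref{comp}) applies, after the perturbation, to the pairs inside the cluster and to the pairs formed by a member and a regular outside fermion.

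By Statement~\ref{bounds}, at least $L/3-1$ fermions lie outside. Hence there are at least $\delta L^2/4$ pairs of the second kind, and by Statement~\ref{ext} one of them has $|\Gamma'_{nm}|=(1+o(1))x$. It suffices to find a pair inside the cluster with $|\Gamma'_{nm}|/x$ below a constant smaller than one.

If $x\le2w$, apply Statement~\ref{ext} inside the cluster with $e_{nm}=-{\rm sign}\,\Gamma_{nm}$. Since $1/2\le w/x\le2/(1+\eta)$, we find a pair with
\[
\frac{|\Gamma'_{nm}|}x=\Big|\frac wx-1\Big|+o(1)\le\max\Big(\frac12,\frac{1-\eta}{1+\eta}\Big)+o(1).
\]
If $x>2w$, take any fixed pair inside the cluster. By (\ref{four}) the variance of $\Delta_{nm}$ is $o(x^2)$, so $|\Gamma'_{nm}|\le w+o(x)\le(1/2+o(1))x$.

(b) By Statement~\ref{flat}, all diagonal elements of $\Gamma'$ are $a+o(1)$, so (\ref{comp}) applies to all pairs. By Statement~\ref{ext}, $|\Gamma'_{nm}|\ge w-(1+o(1))x$ inside the cluster, and $|\Gamma'_{nm}|\le(1+o(1))x$ wherever $\Gamma_{nm}=0$. The claim follows because $x\le(1-\eta)w/2$.
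\end{proof}

The proof of (b) also shows that for $\epsilon=o(\epsilon_{cl})$ all discords inside the cluster remain equal to $(1+o(1))Q_0$, while $B_{max}=o(Q_0)$. Substituting the values of $w$ found in Sec.~\ref{S3}, we obtain the following leading terms, where $\epsilon_*$ denotes the quantity (\ref{main}).
\begin{center}
\begin{tabular}{l|c|c|c}
Initial state&$w$&$Q_0$&$\epsilon_{cl}$\\\hline
One polarized node \cite{FZ3}&$P/M$&$\gamma P^2/M^2$&$\epsilon_*/\sqrt M$\\
Rudin-Shapiro&$P/\sqrt{12M}$&$\gamma P^2/(12M)$&$\epsilon_*/\sqrt{12}$\\
Legendre&$P/\sqrt M$&$\gamma P^2/M$&$\epsilon_*$\\\hline
Upper bound for any cluster&$P/\sqrt M$&$2/M$&$\epsilon_*$
\end{tabular}
\end{center}

\subsection{Discord averaged over the noise}

The quantity studied in ref.~\cite{FZ3} is the discord averaged over realizations of the noise. For it, the tolerance of the spread states does not decrease with $N$ at all.

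Fix $\epsilon>0$ and take a spread state or a single polarized node. By the Hoeffding inequality and $\sum_jg_n^2g_m^2\le2/L$,
\begin{equation}\label{hoef}
{\rm Prob}\,(|\Delta_{nm}|>t)\le2e^{-4t^2L/\epsilon^2}.
\end{equation}
So all elements of $\Gamma'$ are $O(L^{-1/4})$, except with a probability smaller than any power of $1/L$. The discord is bounded and $\langle\xi_j^2\rangle=\epsilon^2/48$. Eqs.~(\ref{four}) and (\ref{comp}) then give, uniformly in $n\ne m$,
\begin{equation}
\langle Q_{nm}\rangle=(1+o(1))\,\gamma\Big[\Gamma_{nm}^2+\frac{\epsilon^2}{48L}\Big(1+\frac12\delta_{n+m,L}\Big)\Big].
\end{equation}
Since $d\mid L$, a pair with $n+m=L$ never crosses the boundary of $Cl_d$.

For the single polarized node, $\Gamma_{nm}^2=O(L^{-2})$ is negligible. The averaged discords then satisfy $Cl_{min}/B_{max}\to1$ and $Cl_{min}/Z_{max}\to2/3$. Hence any fixed noise destroys these clusters in a long chain, according to the criterion of ref.~\cite{FZ3}. For a spread state, (\ref{spread}) gives
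\begin{equation}
Cl_{min}/B_{max}\ge1+6P^2/\epsilon^2-o(1),
\end{equation}
so the averaged cluster survives every fixed admissible amplitude.

\subsection{Chain in which all fermions form a cluster}

\begin{stat}
Replace the last coupling constant in (\ref{H}) by $\sqrt2D$, and let $p_j=u_j$ with $u$ flat of period $N$. Then all $N$ fermions of this chain form a cluster. One can take $w=P/\sqrt{12N}$ for every $N$, and $w=P/\sqrt N$ for prime $N\equiv1\pmod4$. For these two choices all pairwise discords remain equal to $(1+o(1))Q_0$ under $o(\sqrt N)$ defects. The same holds, with probability tending to one, under noise with $\epsilon=o(1/\sqrt{\ln N})$.
\end{stat}

\begin{proof}
Consider the homogeneous chain of $2N-1$ nodes, with the one-particle site basis ${\bf e}_j$. Its mirror-symmetric subspace has the basis $({\bf e}_j+{\bf e}_{2N-j})/\sqrt2$ for $j<N$, together with ${\bf e}_N$. In this basis its one-particle Hamiltonian is that of the modified chain. The symmetric eigenvectors are the $g_n$ with odd $n$.

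Since $u_{2N-j}=u_j$, the matrix ${\rm diag}(u_1,\dots,u_{2N-1})$ restricts to ${\rm diag}(u_1,\dots,u_N)$ on this subspace. So the matrix $\Gamma$ of the modified chain is the block of $Cl_2$ in Statement~\ref{flat}, with $M=N$. The values of $w$ come from items 1 and 2 of Sec.~\ref{S33}.

The squared components of the new eigenvectors are at most $2/N$. Hence $k$ defects change each element of $\Gamma$ by at most $4k/N$, and (\ref{hoef}) holds with $N$ in place of $L$. The latter gives $\max|\Delta_{nm}|\le\epsilon\sqrt{\ln N/N}$ with probability $1-O(N^{-2})$. Both changes are $o(w)$, and (\ref{comp}) completes the proof.
\end{proof}

This cluster is strict, since no fermion lies outside it.

\section{Conclusions}\label{S5}

The pairwise discord of the Jordan-Wigner fermions is stationary for every initial state, but the stability of a cluster depends strongly on the state. In the homogeneous chain, every strict cluster comes from one node on a uniform background. Such a cluster tolerates a fixed leakage of polarization to the neighbors, but it is destroyed by noise of order $(N\ln N)^{-1/2}$.

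Spreading the polarization according to a flat sequence keeps the discords inside the cluster exactly equal and keeps the cluster exactly uncorrelated with the other fermions. It multiplies the discord by a factor of order $N$ and the critical noise by a factor of order $\sqrt N$. Among the states (\ref{rho0}), the size $2(N+1)/3$, the order $1/N$ of the discord, the order $\sqrt N$ of the number of tolerated defects and the amplitude (\ref{main}) cannot be improved.

The exact constant in (\ref{main}) is attained here for $N=2q-1$ and $N=6q-1$ with prime $q\equiv1\pmod4$. For the other lengths at which $Cl_2$ or $Cl_3$ exists, we reach it within the factor $\sqrt{12}$. Whether this factor can be removed remains open.

\section{Appendix: Discord of the two-fermion state (\ref{red})}\label{S6}

Here we prove Statement~\ref{disc}. A local phase rotation makes $\rho_{23}=w/2$. The eigenvalues of (\ref{red}) are $(1\pm\lambda_+)(1\pm\lambda_-)/4$, with independent signs, where
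\[
\lambda_\pm=\frac{a+a'}2\pm R,\qquad R^2=\frac{(a-a')^2}4+w^2,
\]
are the eigenvalues of $G$. The mutual information is therefore
\[
{\cal I}={\rm Tr}\,\varphi(G)-\varphi(a)-\varphi(a').
\]

We use part (ii) of the theorem of Chen et al.~\cite{Chen}. For a real $X$-state with $\rho_{14}=0$, it states that the measurement of $\sigma_x$ is optimal, both among projective and among general measurements, if
\[
\big|\sqrt{\rho_{11}\rho_{44}}-\sqrt{\rho_{22}\rho_{33}}\big|\le|\rho_{23}|.
\]
From (\ref{red}), $\rho_{22}\rho_{33}-\rho_{11}\rho_{44}=|\rho_{23}|^2$. The condition thus follows from $|\sqrt y-\sqrt z|\le\sqrt{|y-z|}$. Measuring $\sigma_x$ on the $m$th fermion leaves the $n$th one with a Bloch vector of length $\sqrt{a^2+w^2}$ for both outcomes. The classical part of ${\cal I}$ is then $\varphi(\sqrt{a^2+w^2})-\varphi(a)$, which proves (\ref{Q}).

(a) By (\ref{phi}), expression (\ref{Q}) equals
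\[
\gamma\sum_{k\ge1}\frac{T_k}{k(2k-1)},\qquad T_k={\rm Tr}\,G^{2k}-a'^{\,2k}-(a^2+w^2)^k .
\]
The diagonal elements of $G^2$ are $a^2+w^2$ and $a'^{\,2}+w^2$. By convexity, ${\rm Tr}\,G^{2k}$ is at least the sum of their $k$th powers. So $T_k\ge0$, while $T_1=w^2$, and (\ref{Q}) is at least $\gamma w^2$.

For $\|G\|<1$, expression (\ref{Q}) is analytic in $(a,a',w)$, even in $w$, and zero at $w=0$. Its ratio to $w^2$ is therefore continuous. This ratio equals $\gamma$ at the origin, since $T_k$ is homogeneous of degree $2k$. These properties pass to the minimum of the two discords.

(b) For $a=a'$ we have
\[
T_k=\sum_{j=1}^k\Big[2\binom{2k}{2j}-\binom kj\Big]a^{2k-2j}w^{2j},
\]
and all coefficients are positive.

(c) Since $Q_{nm}\le{\cal I}$, it suffices to bound ${\cal I}$. Changing the signs of both $a$ and $a'$, we may assume $a\ge|a'|$. Put $\nu=(1-a)/2$ and $\mu=(1-a')/2$, so that $0<\nu\le\mu\le1-\nu$. The condition $\|G\|\le1$ means $w^2\le4\nu\mu$.

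Each sum $\lambda_+^{2k}+\lambda_-^{2k}$ is a polynomial in $R^2$ with nonnegative coefficients. So ${\cal I}$ is convex in $w^2$, and it vanishes at $w=0$. It is therefore enough to consider $w^2=4\nu\mu$, where $\lambda_+=1$ and $\lambda_-=1-2(\nu+\mu)$. There the required inequality reads
\[
\psi(\mu):=h(\nu)+h(\mu)-h(\nu+\mu)-\frac{2\mu}{1-\nu}\le0 .
\]
The second derivative $\psi''(\mu)$ has the sign of $2\mu+\nu-1$. Hence on $[0,1-\nu]$ the function $\psi$ is first concave and then convex. Also $\psi(0)=0$ and $\psi(1-\nu)=2h(\nu)-2\le0$. If $\psi(\nu)\le0$, concavity gives $\psi\le0$ on the concave part to the right of $\nu$, and convexity gives it on the rest of $[\nu,1-\nu]$.

To check $\psi(\nu)\le0$, expand
\[
2h(\nu)-h(2\nu)=2\nu+\nu^2A(\nu),\qquad A(\nu)=\frac1{\ln2}\sum_{k\ge2}\frac{2^k-2}{k(k-1)}\,\nu^{k-2}.
\]
The coefficients of $A$ do not decrease with $k$, so $(1-\nu)A(\nu)$ increases on $[0,1/2]$. Setting $\nu=1/2$ in the first equality gives $A(1/2)=4$. Thus $A(\nu)\le2/(1-\nu)$, and $2h(\nu)-h(2\nu)\le2\nu/(1-\nu)$. This is the inequality $\psi(\nu)\le0$. \hfill$\square$

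\end{document}
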